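\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\PP}{\mathcal{P}}
\newcommand{\hp}{\hat p}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\adv}{ADV}

\title{A Short Proof for Distributionally Robust $k$-of-$n$ Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-of-$n$ testing, we pay for independent tests one at a time until we know whether at least $k$ of them pass. In the distributionally robust version, each pass probability is only known to lie in an interval, and we want an ordering of the tests with small worst-case expected cost. Tan and Nagarajan gave $O(1/\sqrt\epsilon)$-approximation algorithms for this problem and for its inner maximization problem, when all intervals lie in $[\epsilon,1-\epsilon]$ and $\epsilon=\Omega(1/n)$. We give a short, self-contained proof of their theorem, with explicit constants and for every $\epsilon$. The idea is to choose probabilities that make the outcome of the whole system as close as possible to a fair coin. This one choice is approximately worst-case for all orderings at once. Breaking ties among such choices greedily gives a constant-factor approximation with no boundedness assumption.
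\end{abstract}

\section{Introduction}

A $k$-of-$n$ system works when at least $k$ of its $n$ components do. Finding out whether it works, at the least expected cost, is one of the basic problems of sequential testing. Classical algorithms take the probability that each component works as part of the input. Since these numbers are usually estimates, Tan and Nagarajan \cite{TN26} proposed a model in which an adversary selects them from given intervals after seeing the testing order. Their main result is an approximation algorithm for general test costs. In this paper we give a simpler proof of that result, and then strengthen it.

\subsection{Problem Definition}

\paragraph{$k$-of-$n$ testing.}
We are given an integer $1\le k\le n$ and tests $i\in[n]$ with costs $c_i\ge0$. Test $i$ passes ($X_i=1$) with probability $p_i$ and otherwise fails ($X_i=0$), independently of the other tests. The \emph{system passes} if $\sum_{i=1}^nX_i\ge k$. A solution is a permutation $\sigma$ of $[n]$. We run the tests in this order and stop on seeing $k$ passes or $n-k+1$ failures. Let $C(\sigma,p)$ be the expected cost.

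\paragraph{The robust setting.}
In place of $p$ we are given a box $\PP=\prod_{i=1}^n[\ell_i,r_i]\subseteq[0,1]^n$. The worst-case cost of $\sigma$ is $\adv(\sigma)=\max_{p\in\PP}C(\sigma,p)$.

\begin{definition}
The \emph{adversary problem} $\mathtt{ADV}$ asks, given $\sigma$, for a vector $p\in\PP$ maximizing $C(\sigma,p)$. The \emph{distributionally robust problem} $\mathtt{DRST}$ asks for a permutation $\sigma$ minimizing $\adv(\sigma)$. For $\epsilon\in(0,\frac12)$, an instance is \emph{$\epsilon$-bounded} if $\PP\subseteq[\epsilon,1-\epsilon]^n$.
\end{definition}

\subsection{Results and Techniques}

Our first result is the main theorem of Tan and Nagarajan \cite[Theorem~1.2]{TN26}, without their condition $\epsilon=\Omega(1/n)$. All algorithms below run in polynomial time and do not need to know $\epsilon$.

\begin{theorem}\label{thm:main}
On $\epsilon$-bounded instances with general costs, there is a $\frac{7}{\sqrt\epsilon}$-approximation algorithm for $\mathtt{ADV}$ and a $\frac{14}{\sqrt\epsilon}$-approximation algorithm for $\mathtt{DRST}$.
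\end{theorem}

We pick $\hp\in\PP$ so that the system passes with probability as close to $\frac12$ as possible. The analysis rests on one comparison (Lemma~\ref{lem:compare}). Roughly, if the system passes with probability at least $\frac12$, then moving the number of passes upward can at most double the probability that a given test is needed. The same holds with the directions reversed. We apply this to two kinds of movement. Changing the probabilities settles the cases $\hp=\ell$ and $\hp=r$. Adding a constant, together with Chebyshev's inequality, settles the remaining case. As $\hp$ does not depend on the permutation, $\mathtt{DRST}$ reduces to one instance with known probabilities.

The factor $1/\sqrt\epsilon$ enters at a single point, where two standard deviations are compared. A greedy choice of $\hp$ removes it.

\begin{theorem}\label{thm:const}
On arbitrary instances, there is a $52$-approximation algorithm for $\mathtt{ADV}$ and a $104$-approximation algorithm for $\mathtt{DRST}$.
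\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}. Section~\ref{sec:const} is needed only for Theorem~\ref{thm:const}.

\subsection{Related Work}

The closest work is \cite{TN26}, which contains the only earlier proof of an $O(1/\sqrt\epsilon)$ bound that we know of. We retain several of its ideas: bounding the cost stage by stage through a non-stopping window, choosing among $\ell$, $r$ and an intermediate vector, and comparing the width of the window with a standard deviation.

The proof in \cite{TN26} distinguishes its cases by the \emph{expected} number of passes. To turn means into probabilities, it uses theorems locating the median and the mode of a Bernoulli sum, unimodality, Hoeffding's inequality, a Berry--Esseen bound and a local limit theorem. It also widens the windows, treats early and late stages separately, constructs a path of means through all the windows, and analyzes a separate algorithm for $\mathtt{DRST}$ in the intermediate case. Distinguishing cases by the \emph{probability} that the system passes, and using the likelihood ratio order, lets us omit all of these steps. The same paper gives a $2$-approximation for unit costs and a quasi-polynomial approximation scheme for $\mathtt{ADV}$, which we do not revisit.

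With known probabilities, an optimal adaptive strategy is known \cite{BD81}. Gkenosis, Grammel, Hellerstein and Kletenik \cite{GGHK18} gave a $2$-approximate permutation, using the round-robin method of \cite{AHKU17}. Like \cite{TN26}, we use their algorithm as a subroutine. For unit costs there is a polynomial-time approximation scheme \cite{NRS25}.

Our probabilistic tools are classical. For Lemma~\ref{lem:lr}, see \cite{Sam65} and \cite[Section~1.C]{SS07}. Lemma~\ref{lem:atom} is a weak form of a bound whose sharp constant was found in \cite{BCV16}. The calculation in Lemma~\ref{lem:compare} is the usual passage from the likelihood ratio order to the hazard rate orders \cite{SS07}. Bounding a concentration function from below by Chebyshev's inequality, as in Lemma~\ref{lem:balanced}, is also standard. We include proofs of all of these.

\subsection{Preliminaries}

\subsubsection{Sums of Bernoulli Variables}

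For $S\subseteq[n]$, let $X_S(p)=\sum_{i\in S}X_i$ be the number of passes in $S$ under $p$. Its standard deviation $s_S(p)$ satisfies $s_S(p)^2=\sum_{i\in S}p_i(1-p_i)$. Inequalities between vectors are coordinatewise. For integer-valued random variables, the \emph{likelihood ratio order} $Y\preceq Z$ means that
\begin{equation}\label{eq:lr}
\Pr[Y=j]\,\Pr[Z=i]\;\le\;\Pr[Y=i]\,\Pr[Z=j]\qquad\text{for all integers }i<j.
\end{equation}

\begin{lemma}\label{lem:lr}
If $p\le q$, then $X_S(p)\preceq X_S(q)$. Also, $X_S(p)-d\preceq X_S(p)\preceq X_S(p)+d$ for every integer $d\ge0$.
\end{lemma}
\begin{proof}
By continuity, we may assume that all probabilities lie in $(0,1)$. Let $m=|S|$ and $\rho_j=\Pr[X_S=j]/\Pr[X_S=j-1]$. We show by induction on $m$ that $\rho_1\ge\dots\ge\rho_{m+1}=0$, and that each $\rho_j$ is non-decreasing in each probability. The case $m=0$ is trivial. Otherwise remove any one test, with probability $t$, and let $h_j$ and $\rho'_j$ be the point masses and the ratios for the remaining sum. Since $\Pr[X_S=j]=(1-t)h_j+th_{j-1}$,
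\[
\rho_1=\rho'_1+\frac t{1-t},\qquad
\rho_j=\frac{(1-t)h_{j-1}\cdot\rho'_j+th_{j-2}\cdot\rho'_{j-1}}{(1-t)h_{j-1}+th_{j-2}}\quad(2\le j\le m).
\]
The second expression is an average of $\rho'_j\le\rho'_{j-1}$, and the weight on the larger term grows with $t$. So every $\rho_j$ is non-decreasing in $t$, and $\rho_1\ge\rho'_1\ge\rho_2\ge\rho'_2\ge\cdots$. This completes the induction.

For $0\le i<j\le m$, the quotient $\Pr[X_S=j]/\Pr[X_S=i]=\rho_{i+1}\cdots\rho_j$ therefore does not decrease when $p$ is raised, or when $i$ and $j$ are both lowered by $d\le i$. This is \eqref{eq:lr} for $X_S(p)\preceq X_S(q)$ and for $X_S(p)\preceq X_S(p)+d$; at all other indices the left side of \eqref{eq:lr} is zero. Subtracting $d$ from both variables gives the remaining relation.
\end{proof}

\begin{lemma}\label{lem:atom}
For every integer $j$, we have $s_S(p)\cdot\Pr[X_S(p)=j]\le\frac23$.
\end{lemma}
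\begin{proof}
We may assume $s=s_S(p)>0$. For $|\theta|\le\pi$, the characteristic function of $X_S(p)$ has modulus $\prod_{i\in S}\bigl(1-4p_i(1-p_i)\sin^2\frac\theta2\bigr)^{1/2}\le e^{-2s^2\theta^2/\pi^2}$, because $|\sin\frac\theta2|\ge|\theta|/\pi$. By Fourier inversion, each point mass is at most $\frac1{2\pi}\int_{\mathbb R}e^{-2s^2\theta^2/\pi^2}d\theta=\sqrt{\pi/8}\,/s\le\frac2{3s}$.
\end{proof}

\subsubsection{Non-Completion Probabilities}

Suppose that the tests in $S\subsetneq[n]$ have been run, and that $w=n-|S|\ge1$ tests remain. The status of the system is still unknown exactly when $X_S$ lies in the \emph{window}
\[
N_S=\{k-w,\dots,k-1\}.
\]
We keep any negative integers in $N_S$, so it always has $w$ elements. Writing $U_S(p)=\Pr[X_S(p)\in N_S]$, we have
\begin{equation}\label{eq:cost}
C(\sigma,p)=\sum_{\nu=1}^n c_{\sigma_\nu}\,U_{\{\sigma_1,\dots,\sigma_{\nu-1}\}}(p).
\end{equation}
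Let $F(p)=\Pr[X_{[n]}(p)\ge k]$ be the probability that the system passes. We call $p$ \emph{balanced} if $F(p)=\frac12$. Since $X_S\le X_{[n]}\le X_S+w$,
\begin{equation}\label{eq:tails}
\Pr[X_S(p)\ge k-w]\ge F(p)\qquad\text{and}\qquad\Pr[X_S(p)\le k-1]\ge1-F(p).
\end{equation}

\section{General Cost \texorpdfstring{$k$-of-$n$}{k-of-n}}\label{sec:general}

We now prove Theorem~\ref{thm:main}. We first study one term of \eqref{eq:cost}, and then treat $\mathtt{ADV}$ and $\mathtt{DRST}$ in turn.

\subsection{Bounds at a Single Stage}

Fix $S\subsetneq[n]$, and write $w=n-|S|$ and $N=N_S$.

\begin{lemma}\label{lem:compare}
Let $Z$ be an integer-valued random variable.
\begin{enumerate}
\item[(a)] If $X_S(p)\preceq Z$, then $F(p)\cdot\Pr[Z\in N]\le U_S(p)$.
\item[(b)] If $Z\preceq X_S(p)$, then $(1-F(p))\cdot\Pr[Z\in N]\le U_S(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=X_S(p)$. For (a), sum \eqref{eq:lr} over $i\in N$ and $j\ge k$, and add $\Pr[Y\in N]\Pr[Z\in N]$ to both sides. This gives
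\[
\Pr[Y\ge k-w]\,\Pr[Z\in N]\;\le\;\Pr[Y\in N]\,\Pr[Z\ge k-w]\;\le\;U_S(p).
\]
For (b), exchange $Y$ and $Z$ in \eqref{eq:lr} and sum over $i<k-w$ and $j\in N$. The same addition gives $\Pr[Y\le k-1]\Pr[Z\in N]\le U_S(p)$. Both parts now follow from \eqref{eq:tails}.
\end{proof}

\begin{lemma}\label{lem:balanced}
For every balanced $p$ and every $q\in[0,1]^n$,
\[
U_S(p)\;\ge\;\frac38\cdot\frac1{1+4s_S(p)/w}\qquad\text{and}\qquad s_S(q)\,U_S(q)\;\le\;\frac{2w}3 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lr}, we may apply Lemma~\ref{lem:compare} with $Z=X_S(p)\pm d$. Hence $X_S(p)$ falls in any block of $w$ consecutive integers with probability at most $2U_S(p)$. By Chebyshev's inequality, it falls within $2s_S(p)$ of its mean with probability at least $\frac34$. The integers in that range are covered by at most $1+4s_S(p)/w$ blocks, which proves the first bound. The second is Lemma~\ref{lem:atom} summed over $j\in N$.
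\end{proof}

\subsection{Adversary Problem}

Our adversary is Algorithm~\ref{alg:adv}. It ignores both the costs and the permutation.

\begin{algorithm}[ht]
\caption{Choosing the vector $\hp$}\label{alg:adv}
\begin{algorithmic}[1]
\State If $F(\ell)\ge\frac12$, return $\hp=\ell$.
\State If $F(r)\le\frac12$, return $\hp=r$.
\State Start at $p=\ell$ and raise $p_1,p_2,\dots$ in turn to their upper limits, stopping as soon as $F(p)=\frac12$. Return this vector as $\hp$.
\end{algorithmic}
\end{algorithm}

We can evaluate $F$ in polynomial time by multiplying out $\prod_i(1-p_i+p_iz)$. In Step~3, we find the first $j$ with $F(r_1,\dots,r_j,\ell_{j+1},\dots,\ell_n)\ge\frac12$. Since $F$ is affine in $p_j$, we then obtain $\hp_j$ exactly from one linear equation.

\begin{lemma}\label{lem:adv}
On an $\epsilon$-bounded instance, $U_S(q)\le\frac7{\sqrt\epsilon}\,U_S(\hp)$ for all $S\subsetneq[n]$ and $q\in\PP$.
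\end{lemma}
\begin{proof}
If the algorithm returns in Step~1, then $\hp\le q$ and $F(\hp)\ge\frac12$. Lemmas~\ref{lem:lr} and~\ref{lem:compare}(a), with $Z=X_S(q)$, give $U_S(q)\le2U_S(\hp)$. If it returns in Step~2, part~(b) gives the same bound.

Otherwise $\hp$ is balanced. We have $s_S(\hp)^2\le|S|/4$ and $s_S(q)^2\ge\epsilon|S|/2$, so $s_S(\hp)\le s_S(q)/\sqrt{2\epsilon}$. The two bounds of Lemma~\ref{lem:balanced} give
\[
\frac{U_S(q)}{U_S(\hp)}\;\le\;\frac83\left(U_S(q)+\frac{4\,s_S(\hp)\,U_S(q)}w\right)\;\le\;\frac83\left(1+\frac8{3\sqrt{2\epsilon}}\right)\;\le\;\frac{88}{9\sqrt{2\epsilon}}\;\le\;\frac7{\sqrt\epsilon}.\qedhere
\]
\end{proof}

Let $\alpha=7/\sqrt\epsilon$. Substituting Lemma~\ref{lem:adv} into \eqref{eq:cost} shows that
\begin{equation}\label{eq:sandwich}
C(\sigma,\hp)\;\le\;\adv(\sigma)\;\le\;\alpha\cdot C(\sigma,\hp)\qquad\text{for every permutation }\sigma.
\end{equation}
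So $\hp$ is an $\alpha$-approximate solution to $\mathtt{ADV}$.

\subsection{The Distributionally Robust Problem}

We use the standard algorithm for known probabilities. Appendix~\ref{app:rr} recalls its proof, allowing zero costs and probabilities equal to $0$ or $1$.

\begin{theorem}[\cite{GGHK18}]\label{thm:rr}
Given $k$, $c$ and $p$, one can find in polynomial time a permutation $\pi$ such that $C(\pi,p)\le2\,C(\sigma,p)$ for every permutation $\sigma$.
\end{theorem}

Our algorithm for $\mathtt{DRST}$ returns this permutation for $p=\hp$. By \eqref{eq:sandwich}, every $\sigma$ satisfies
\begin{equation}\label{eq:drst}
\adv(\pi)\;\le\;\alpha\cdot C(\pi,\hp)\;\le\;2\alpha\cdot C(\sigma,\hp)\;\le\;2\alpha\cdot\adv(\sigma).
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Better Approximation for Both Problems}\label{sec:const}

We now drop the boundedness assumption and prove Theorem~\ref{thm:const}. The only change to the algorithm is that we first renumber the tests so that
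\[
\ell_1+r_1\ge\ell_2+r_2\ge\dots\ge\ell_n+r_n .
\]
With this order, Step~3 nearly minimizes the standard deviation among balanced vectors. The proof is the exchange argument for fractional knapsack. Write $s(p)=s_{[n]}(p)$ and $\mu(p)=\sum_ip_i$.

\begin{lemma}\label{lem:greedy}
If $\hp$ is returned in Step~3, then $s(\hp)\le s(q)+1$ for every balanced $q\in\PP$.
\end{lemma}
\begin{proof}
We have $\hp=(r_1,\dots,r_{j-1},\hp_j,\ell_{j+1},\dots,\ell_n)$ for some $j$. The numbers $a_i=1-\ell_i-r_i$ are non-decreasing and lie in $[-1,1]$. So $(a_i-a_j)(\hp_i-q_i)\le0$ for every $i$. Now consider the identity
\[
x(1-x)=\ell_ir_i+a_ix+(x-\ell_i)(r_i-x).
\]
Its last term is nonnegative at $x=q_i$. At $x=\hp_i$, that term is zero for $i\ne j$ and at most $\frac14$ for $i=j$. Therefore
\[
s(\hp)^2-s(q)^2\;\le\;\tfrac14+\sum_ia_i(\hp_i-q_i)\;\le\;\tfrac14+a_j\sum_i(\hp_i-q_i)\;\le\;\tfrac14+|\mu(\hp)-\mu(q)|.
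\]
Any median $m$ of a random variable $Y$ satisfies $|\E Y-m|\le\E|Y-m|\le\E|Y-\E Y|\le\sqrt{\operatorname{Var}Y}$. For balanced $p$, both $k-1$ and $k$ are medians of $X_{[n]}(p)$, and so $|\mu(p)-(k-\frac12)|\le s(p)-\frac12$. Applying this to $\hp$ and $q$ gives $|\mu(\hp)-\mu(q)|\le s(\hp)+s(q)-1$. Hence $s(\hp)^2-s(q)^2<s(\hp)+s(q)$, which implies the lemma.
\end{proof}

\begin{lemma}\label{lem:const}
On any instance, $U_S(q)\le52\,U_S(\hp)$ for all $S\subsetneq[n]$ and $q\in\PP$.
\end{lemma}
\begin{proof}
The factor $2$ obtained in Lemma~\ref{lem:adv} for Steps~1 and~2 did not use boundedness. So assume that $F(\ell)<\frac12<F(r)$, and suppose first that $q$ is balanced. The $w$ tests outside $S$ contribute at most $w/4$ to the variance. By Lemma~\ref{lem:greedy},
\[
s_S(\hp)\;\le\;s(\hp)\;\le\;s(q)+1\;\le\;s_S(q)+\tfrac12\sqrt w+1\;\le\;s_S(q)+\tfrac32w .
\]
Lemma~\ref{lem:balanced} now gives
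\[
\frac{U_S(q)}{U_S(\hp)}\;\le\;\frac83\left(7\,U_S(q)+\frac{4\,s_S(q)\,U_S(q)}w\right)\;\le\;\frac83\left(7+\frac83\right)\;\le\;26 .
\]
For a general $q\in\PP$, move along a straight line toward $\ell$ if $F(q)>\frac12$, and toward $r$ if $F(q)<\frac12$. By continuity we reach a balanced $q'\in\PP$ with $q'\le q$ or $q'\ge q$. Lemmas~\ref{lem:lr} and~\ref{lem:compare} give $U_S(q)\le2U_S(q')\le52\,U_S(\hp)$.
\end{proof}

Thus \eqref{eq:sandwich} and \eqref{eq:drst} hold with $\alpha=52$, which proves Theorem~\ref{thm:const}.\qed

\appendix
\section{Round Robin for Known Probabilities}\label{app:rr}

The following argument is the known one \cite{BD81,AHKU17,GGHK18}, and is included only for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Write $C(\sigma,p)=C^1(\sigma)+C^0(\sigma)$, where $C^1$ is the contribution of the outcomes in which the system passes, and $C^0$ that of the others. Let $\sigma^1$ sort the tests by increasing $c_i/p_i$, and let $\sigma^0$ sort them by increasing $c_i/(1-p_i)$. A ratio with denominator zero is taken to be $\infty$.

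We claim that $\sigma^1$ minimizes $C^1$. On a passing outcome, testing ends at the $k$th pass. So the relative order of two adjacent tests $i,j$ preceded by a set $S$ matters only when $X_S=k-1$. In that event, a pass on the first of the two makes the system pass and saves the cost of the second. Thus placing $i$ before $j$, rather than after it, changes $C^1$ by $\Pr[X_S=k-1]\,(c_ip_j-c_jp_i)$. This is at most zero when $i$ precedes $j$ in $\sigma^1$, and the claim follows by adjacent swaps. By symmetry, $\sigma^0$ minimizes $C^0$.

Let $T_i^b$ be the total cost of the tests in $\sigma^b$ up to and including $i$. Let $\pi$ sort the tests by increasing key $\min\{T_i^0,T_i^1\}$. Fix an outcome, let $b\in\{0,1\}$ be the status of the system, and let $T$ be the cost that $\sigma^b$ pays. Every test run by $\sigma^b$ has key at most $T$, so $\pi$ runs only tests with key at most $T$. These tests form the union of a prefix of $\sigma^0$ and a prefix of $\sigma^1$, each of cost at most $T$. Hence $\pi$ pays at most $2T$. Taking expectations gives $C(\pi,p)\le2\bigl(C^0(\sigma^0)+C^1(\sigma^1)\bigr)\le2\,C(\sigma,p)$ for every $\sigma$.
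\end{proof}

\end{document}
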